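# SOLUTION OF THE ONE-DIMENSIONAL BOND PROBLEM WITH AN ARBITRARY PERCOLATION RADIUS

Claude

*Autonomous unpublished manuscript*

The bond problem is studied on a chain with percolation radius $R$, each bond being blocked with probability $q$. It is proved that, whenever $q^R$ is below a constant independent of $R$, the correlation length satisfies

$$\xi^{-1}=q^{R(R+1)/2}\prod_{j\ge1}\frac1{1-q^{2j}}\;\exp\Big\{-q^R\Big(\sum_{n\ge0}q^{n(n+1)/2}\Big)^2+O\big(Rq^{(2-\delta)R-1}\big)\Big\},$$

where $\delta>0$ is fixed and arbitrarily small. The limit law of the percolation threshold is obtained for radii growing with the chain length. The scaling hypothesis is shown to hold, with a scaling function independent of $R$.

## INTRODUCTION

One-dimensional percolation with bonds beyond nearest neighbors is used to model hopping conduction and polytypic transformations [1]. An infinite chain percolates only when all bonds are whole. The main questions are therefore how the correlation length diverges and where the threshold of a finite chain lies.

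Bureeva and Udodov [1] simulated bond chains of up to 300 sites, mainly for $R=2$ and 3. They estimated the threshold and the exponents $\nu$ and $\alpha$, and concluded that the scaling hypothesis fails. For a fixed radius, the leading power laws are known. Klein, Stanley, Redner and Reynolds [2] found $\nu=R$ in the site problem. The bond value $\nu=R(R+1)/2$ goes back to the transfer-matrix work of Zhang and co-workers [3]; see also [4]. Recently, Dey and Kim [5] proved a leading-order tail asymptotic with the same exponent for first-passage percolation on this graph, again at fixed $R$.

These results give one term and do not control its dependence on $R$. That dependence matters: when the mean number of whole bonds per site is a large constant, the pure power law turns out to be wrong by a factor exponential in $R$. In this work a closed formula is derived with an error bound uniform in $R$. For each fixed $R$ it also gives the first $2R-1$ coefficients of the expansion of $\xi^{-1}$. To our knowledge, no such formula has been obtained before.

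The method is to label the breaks of the chain by integer partitions. The coding of particle configurations by partitions is classical, and has been used for exclusion processes and Ising chains [6]. We also use Fristedt's description of a random partition [7], and the average in Lemma 3(a) is a special case of the Bloch–Okounkov formula [8].

## 1. MODEL

Sites $x,y\in\mathbb Z$ are joined by a bond if $0<|x-y|\le R$, where $R\ge2$. Bonds are independently whole with probability $p$ and blocked with probability $q=1-p=e^{-\beta}$. Put

$$K=\tfrac12R(R+1),\qquad t=q^R .$$

A chain of $N$ sites percolates if a whole path joins $(-\infty,0]$ to $(N,\infty)$. Let $\Pi_N$ be the probability of this event. Crossings of intervals separated by $R$ sites use disjoint bonds, so $\Pi_{N+N'+R}\le\Pi_N\Pi_{N'}$. Hence

$$\kappa=-\lim_{N\to\infty}N^{-1}\ln\Pi_N\quad\text{exists, and}\quad\Pi_N\ge e^{-\kappa(N+R)}.\tag{1}$$

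We use the Harris inequality [9]: increasing functions of independent variables are positively correlated. It shows that the sites $0$ and $N+1$ are connected with probability between $p^{2R}\Pi_N$ and $\Pi_N$. Thus $\xi=1/\kappa$ is the correlation length.

Give the bonds independent uniform labels in $[0,1]$, and call a bond whole when its label is at most $p$. The threshold $p_c=1-e^{-\beta_c}$ is the least $p$ at which the chain percolates, so $P(p_c\le p)=\Pi_N$. As in [1], the free energy is $F(q,h)=\sum_sn_se^{-sh}$, where $n_s$ is the number of clusters of size $s$ per site. We take it on the infinite chain.

Define

$$Z=\prod_{j\ge1}\frac1{1-q^{2j}},\qquad \psi=\sum_{n\ge0}q^{n(n+1)/2}=\prod_{j\ge1}\frac{1-q^{2j}}{1-q^{2j-1}},\qquad \kappa_*=q^KZe^{-\psi^2t}.$$

The product for $\psi$ is Gauss's identity [10]. Comparison with integrals gives $\prod_j(1-q^j)^{-1}\le e^{\pi^2/(6\beta)}$ and $\psi^2\le2+\pi/\beta\le6/p$. Also $Rp\ge1-t$ and $\ln Z\ge\sum_jq^{2j}\ge1/(2p)-1$. For $t\le1/12$, therefore,

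$$1/\beta\le1/p\le2R,\qquad\kappa_*\ge q^K/e.\tag{2}$$

**Walls and partitions.** A *wall* is a set $S\subset\mathbb Z$ that differs from $(-\infty,0]$ at finitely many sites, called *defects*. A defect $x\ge1$ is a *particle* of depth $a=x$. A defect $y\le0$ is a *hole* of depth $a=1-y$. The *charge* is the number of particles minus the number of holes.

The neutral walls are the sets $S_\lambda=\{\lambda_i-i+1:i\ge1\}$, where $\lambda$ is a partition. The walls of charge $c$ are the translates $S_\lambda+c$, and for them

$$\sum_{\rm defects}(2a-1)=2|\lambda|+c^2.\tag{3}$$

Indeed, (3) holds for the empty partition, and both sides grow by 2 when one site of $S$ moves a step to the right.

An *inversion* is a pair $y<x$ with $y\notin S$ and $x\in S$. The number of inversions is $I(S)=|\lambda|$. Let $I_R(S)$ count those of length at most $R$. Write $\partial S$ for the number of bonds leaving $S$, and $d_x$ for the number of neighbors of $x$ in $S$.

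**Lemma 1.** (a) *For every wall, $\partial S=K+2I_R$ and $\min(I,R)\le I_R\le I$.*

(b) *If $S$ is neutral and has $J'$ particle–hole pairs at distance greater than $R$, then*
$$\partial S\ge K+\sum_{\rm defects}\big(2\min(a,R+1)-1\big)-2J'.$$

(c) *If $x\in S=S_\lambda$, then $I(S\setminus\{x\})=|\lambda|-x$. If also $|x|\le R$, then*
$$d_x=R-x+\#\{\text{holes}<x-R\}-\#\{\text{particles}>x+R\}.$$

*Proof.* (a) Fix $d\le R$. Along each of the $d$ residue classes modulo $d$, the exits from $S$ outnumber the entries by one. Entries are inversions of length $d$, and summing over $d$ gives the formula. If inversions longer than $R$ exist, take a shortest such $(y,x)$. Each of the at least $R$ sites between $y$ and $x$ forms a shorter inversion with one of them, so $I_R\ge R$.

(b) A single defect adds $2\min(a-1,R)$ to $\partial S$. Each pair of defects joined by a bond adds a further $-2$ if they are of the same kind, and $+2$ otherwise. With $j$ particles and $j$ holes, these pair terms total at least $-2j(j-1)+2(j^2-J')=2j-2J'$.

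(c) Removing $x=\lambda_i-i+1$ destroys $\lambda_i$ inversions and creates $i-1$. For the second statement, $[x-R,0]$ has $R-x+1$ sites, and the total numbers of particles and holes are equal. ∎

Let $W=(-2R,2R]$. For $T\subset W$, let $H(T)$ be the number of bonds between $T$ and $W\setminus T$.

**Lemma 2.** *If $|T|=2R$, then $H(T)\ge K$. If moreover $H(T)<K+r^2$ for an integer $1\le r\le R/10$, then $T$ or its mirror image $1-T$ has at most $6r$ positive sites.*

*Proof.* List $T$ as $x_1<\dots<x_{2R}$. Define its deficit as the number of pairs $i<j\le i+R$ with $x_j-x_i>R$. An interval of $n\ge R$ sites contains $nR-K$ bonds. Hence $H(T)$ equals $K$ plus the deficits of $T$ and $W\setminus T$.

Suppose that $5r$ sites of $W\setminus T$ lie between $x_r$ and $x_{2R-r+1}$. Then at least $r$ of them lie between some $x_u$ and $x_v$ with $r\le u<v\le2R-r+1$ and $v-u\le R/2$. For each $d\in(R-r,R]$, the number of index pairs $(i,i+d)$ with $i\le u$ and $i+d\ge v$ is
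$$\min(u,\ d-v+u+1,\ 2R-d,\ 2R-v+1)\ge r.$$
All these pairs count toward the deficit, which contradicts $H<K+r^2$.

The same conclusion holds with $T$ and $W\setminus T$ exchanged. Consequently $W\setminus T$ cannot have $r$ sites before $x_r$ and also $r$ sites after $x_{2R-r+1}$. After a reflection if necessary, fewer than $6r$ of its sites precede $x_{2R-r+1}$. Then $x_{2R-r+1}\le5r$, and the claim follows. ∎

Let $\mu(\lambda)=q^{2|\lambda|}/Z$, and denote averages under $\mu$ by $\langle\cdot\rangle$. The differences $\lambda_j-\lambda_{j+1}$ are then independent geometric variables with ratios $q^{2j}$ [7]. Put

$$w_x=q^{R-x},\qquad L=\sum_{x\in S_\lambda}w_x,\qquad U=\sum_{x\in S_\lambda}\min(w_x,1)^2 .$$

**Lemma 3.** (a) $\langle L\rangle=\psi^2t$.

(b) *Any given finite set of sites consists of defects with probability at most $\prod q^{2a-1}$. In particular, $\langle U\rangle=O(Rt^2/q)$ for $t\le1/12$.*

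(c) *For $c_x\in[0,1]$, one has $\big\langle\prod_{x\in S_\lambda}(1-c_x)\big\rangle\le\exp\{-\sum_xc_x\,\mu(x\in S_\lambda)\}$.*

*Proof.* (a) We have $L=t\sum_iq^{i-1-\lambda_i}$ and $\langle q^{-\lambda_i}\rangle=\prod_{j\ge i}(1-q^{2j})/(1-q^{2j-1})$. By the $q$-binomial theorem [10],
$$\langle L\rangle=t\psi\sum_{i\ge0}q^i\prod_{j=1}^i\frac{1-q^{2j-1}}{1-q^{2j}}=t\psi^2 .$$

(b) Give each wall the weight $\prod_{\rm defects}q^{2a-1}$. Repairing the prescribed defects is an injection into the walls of one charge $c$. By (3), their total weight is $q^{c^2}Z\le Z$. The bound on $\langle U\rangle$ follows by summing separately over $x\le0$, $1\le x\le R$ and $x>R$.

(c) Restrict $\mu$ to walls whose defects lie in $(-n,n]$. This is the law of independent Bernoulli variables with odds $q^{2x-1}$, conditioned to have sum $n$. Such a law is negatively associated [11]. In particular, the mean of a product of nonnegative decreasing functions of distinct variables is at most the product of their means. Let $n\to\infty$. ∎

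The last lemma is a two-sided version of the argument behind the Lovász local lemma [12].

**Lemma 4.** *Let the events $A_1,A_2,\dots$ have probabilities at most $u$. Suppose that $(A_j)_{j\ge n}$ is independent of $(A_j)_{j\le n-\ell}$ for each $n$, and that $\ell u\le1/8$. Let $\gamma_n$ be the probability of $A_n$ given that no earlier event occurs. Then*
$$P(A_n)-2\sum_{n-\ell<j<n}P(A_j\cap A_n)\le\gamma_n\le(1+4\ell u)P(A_n).$$

*Proof.* Let $E_i$ be the event that no $A_j$ with $j\le i$ occurs. Assume inductively that $\gamma_j\le2u$ for $j<n$. Then $P(E_{n-1})\ge(1-2\ell u)P(E_{n-\ell})$ and $P(E_{n-1})\ge\frac12P(E_{n-2\ell})$. By independence,
$$0\le P(A_n)P(E_{n-\ell})-P(A_n\cap E_{n-1})\le\sum_{n-\ell<j<n}P(A_j\cap A_n)P(E_{n-2\ell}).$$
Division by $P(E_{n-1})$ gives both bounds and continues the induction. ∎

## 2. RESULTS OF INVESTIGATION

**Theorem 1 (correlation length).** *For each $\delta\in(0,1)$ there are constants $t_0>0$ and $C$ with the following property. If $R\ge2$, $q^R\le t_0$, $N\ge2R$ and $\eta=CRq^{(2-\delta)R-1}$, then*

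$$|\ln\kappa-\ln\kappa_*|\le\eta,\qquad(N-2R)\kappa_*e^{-\eta}\le-\ln\Pi_N\le(N+R)\kappa_*e^{\eta}.\tag{4}$$

*For fixed $R$ and $q\to0$, one may take $\eta=O(q^{2R-1})$.*

The factor $q^K$ is the probability of a sharp break. The factor $Z$ counts its deformations. The last factor removes the multiple counting caused by isolated sites inside the break. For example,

$$\begin{aligned}R=2:&\quad\xi^{-1}=q^3\big(1+O(q^3)\big),\\ R=3:&\quad\xi^{-1}=q^6\big(1+q^2-q^3+O(q^5)\big),\\ R=4:&\quad\xi^{-1}=q^{10}\big(1+q^2+q^4-2q^5+q^6+O(q^7)\big).\end{aligned}$$

For every fixed $q\in(0,1)$, (4) gives $q^{-K}\xi^{-1}\to Z$ as $R\to\infty$. The theorem also applies when almost all bonds are blocked. Let $\beta=c/R$, where $c$ is a large constant and $R\to\infty$. Since $\ln Z\sim\pi^2/(12\beta)$ and $\psi^2\sim\pi/(2\beta)$,

$$\frac{\ln\xi}R=\frac c2-\frac{\pi^2}{12c}+\frac\pi{2c}e^{-c}+O\big(e^{-(2-\delta)c}\big)+o(1).$$

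*Proof.* Steps 1 and 2 treat $R\ge R_0(\delta)$, and Step 3 treats the remaining radii. In Steps 1 and 2, put

$$r=\lceil\delta R/140\rceil,\quad k=6r,\quad m=R-8k,\quad\theta=q^k,\quad\Delta=Rt^2\theta^{-20},\quad u=16^Rq^K .$$

For large $R_0$ we have $k\le\delta R/20$, so $\Delta\le Rt^{2-\delta}$ and $t\le\theta^8$. Decreasing $t_0$ makes $\theta$ as small as we wish. We call a quantity *negligible* if it is at most $C_1^Rt^{c_1R}$, with $C_1,c_1>0$ depending only on $\delta$. Each of the finitely many such quantities below is at most $t^2$ when $R_0$ is large and $t_0$ is small. Examples are $Ru$ and $16^Rq^{r^2}$. The constants in $O(\cdot)$ do not depend on $R$ or $q$.

**Step 1. Lower bound on $\kappa$.** Let $\mathcal G$ be the set of neutral walls with at most $k$ particles and all defects of depth at most $m$. Let $D_n$ be the event that the set of sites connected to $(-\infty,n-6R]$, including that half-line, equals $S+n$ for some $S\in\mathcal G$. It is determined by the bonds with an end in $(n-6R,n+R]$. Its probability is at most $u$, and it prevents percolation if $R\le n\le N-R$.

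If $0<n-j\le5R$, the events $D_j$ and $D_n$ are disjoint. Otherwise the wall of charge $j$ would contain $(-\infty,n-6R]$, and hence also the wall of larger charge $n$. If $n-j>5R$, the bonds leaving the two walls are distinct, so $P(D_j\cap D_n)\le u^2$. Lemma 4 with $\ell=8R$ gives

$$-\ln\Pi_N\ge(N-2R)\big(P(D_0)-16Ru^2\big).\tag{5}$$

For $S\in\mathcal G$, the set $V=S\cap(-6R,\infty)$ has $6R$ sites. Let $\pi_x$ be the probability that $x\in V$ is not connected to $(-\infty,-6R]$ within $S$. By Lemma 1(a) and the Harris inequality,

$$P(D_0)\ge\sum_{S_\lambda\in\mathcal G}q^{K+2|\lambda|}\prod_{x\in V}(1-\pi_x).\tag{6}$$

Isolation of $x$ contributes $q^{d_x}$ to $\pi_x$. We now bound the contribution of larger clusters. Lemma 1(c), and $d_x\ge2R-k$ for $x<-R$, give $q^{d_x}\le(w_x+t^2)/\theta$. Put $v_x=(w_x+t)/\theta\le2\theta^7$. As $6Rpt\le6t\ln(1/t)\le1$,

$$q^{d_x}\le v_x,\qquad p\sum_{y\in V,\,y<x}q^{d_y}\le v_x,\qquad p\sum_{y\in V}q^{d_y}\le2\theta^7 .$$

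A set $X\subset V$ of size $j\in[2,k]$ has at most $j^{j-2}$ spanning trees, and at least $\sum_{y\in X}d_y-jk$ bonds to $S\setminus X$. It is therefore a cluster of $S$ with probability at most $j^{j-2}p^{j-1}\theta^{-j}\prod_{y\in X}q^{d_y}$. Multiplied by $j$ and summed over the sets with largest site $x$, this is at most $(ev_x/\theta)^j$. Summed over the sets containing a given site, it is at most $(2e\theta^6)^j$.

Every site of $V$ has at least $7k$ left neighbors in $S$. If $|X|>k$, the $k$ leftmost sites of $X$ thus have at least $6k^2$ bonds to $S\setminus X$. The probabilities of all these clusters sum to at most $2^{6R}q^{6k^2}$, which is negligible.

It follows that $\pi_x\le1/2$ and
$$\sum_x(\pi_x-q^{d_x})=O\Big(\theta^{-2}\sum_xv_x^2+Rt^2\Big)=O(\theta^{-4}U+\Delta).$$
The same bound holds for $\sum_x\pi_x^2$, since $\pi_x^2\le2v_x^2+(\pi_x-q^{d_x})$.

For $x\ge-R$, let $n_x\le k$ be the number of particles beyond $x+R$. Lemma 1(c) gives $q^{d_x}\le w_x(1+pn_x/\theta)$. A particle $z$ contributes at most $p\sum_{x<z-R}w_x\le tw_z$ to $\sum_xpw_xn_x$. Therefore $\sum_{x\in V}q^{d_x}\le(1+t/\theta)L+6Rt^2/\theta$, and

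$$\sum_{x\in V}\ln(1-\pi_x)\ge-(1+t/\theta)L-O(\theta^{-4}U+\Delta).\tag{7}$$

In the independent variables $\lambda_j-\lambda_{j+1}$, the functions $L$ and $U$ are increasing. The set $\mathcal G$ is the intersection of three decreasing events. Two of them say that the largest part, and the number of parts, are at most $m$. Each has probability $\prod_{j>m}(1-q^{2j})=e^{-O(\Delta)}$. The third says that there are at most $k$ particles. Its failure requires $|\lambda|>k^2$, which has probability at most $q^{k^2}e^{\pi^2/(6\beta)}$, negligible by (2).

By the Harris inequality, $\mu(\mathcal G)\ge e^{-O(\Delta)}$, and conditioning on $\mathcal G$ does not increase the means of $L$ and $U$. Jensen's inequality, (6), (7) and Lemma 3 now give $P(D_0)\ge\kappa_*e^{-O(\Delta)}$. By (2), the ratio of $16Ru^2$ to this bound is negligible. Thus (5) proves the lower bounds in (4).

**Step 2. Upper bound on $\kappa$.** Let $A$ be the event that some $T\subset W$ with $|T|=2R$ and $2R\notin T$ has these properties:

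- (i) all bonds between $T$ and $W\setminus T$ are blocked;
- (ii) no site outside $W$ has whole bonds to both $T$ and $W\setminus T$;
- (iii) no site of $T\cap(-R,R]$ is isolated.

Let $A_n$ be the translate of $A$ by $n$, with (iii) omitted when $n<R$. By Lemma 2, $P(A_n)\le u$.

Suppose that the chain does not percolate, and count the sites of $W+n$ that are connected to $(-\infty,0]$. The count exceeds $2R$ at $n=-1$, is at most $2R$ at $n=N$, and changes by at most one per step. At the first $n\ge0$ where it equals $2R$, the event $A_n$ occurs. Lemma 4 with $\ell=8R$ yields

$$\kappa\le(1+O(Ru))P(A).\tag{8}$$

The sets with $H(T)\ge K+r^2$ contribute at most $16^Rq^{K+r^2}\le q^Kt^2$ to $P(A)$. For the other sets, Lemma 2 allows us, after a reflection if necessary, to assume that the neutral wall $S=T\cup(-\infty,-2R]$ has at most $k$ particles. Call a defect *far* if its depth exceeds $m$, and let $f$ be the number of far defects. A reflected set has a far hole at $1-2R$. Both orientations are therefore accounted for by a factor $2^f$.

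*Conditions (i) and (ii).* Consider a site outside $W$ with $n$ neighbors in $W$, of which $b\le k$ are defects. It satisfies (ii) with probability
$$q^b+q^{n-b}-q^n\le q^b\exp(bpq^{n-2k}).$$
Use this bound for $n\ge2k$, and the bound $1=q^bq^{-b}$ otherwise. Each $n\in[1,R]$ occurs once on each side of $W$. Only far defects have neighbors outside $W$, and $H(T)+\sum b=\partial S$. Hence (i) and (ii) together have probability at most

$$q^{\partial S}(e\theta^{-2})^f.\tag{9}$$

Repair the far defects of $S$. The result is a wall $S_\lambda+c$ with $|c|\le\min(f,k)$. Here $S_\lambda$ belongs to the set $\mathcal G'$ of neutral walls with at most $2k$ particles and all depths at most $m'=R-7k$. Let $J=I(S_\lambda)-I_R(S_\lambda)$. In both $S_\lambda$ and $S_\lambda+c$, the inversions longer than $R$ are particle–hole pairs. A far defect of $S$ belongs to at most $k$ particle–hole pairs, so Lemma 1(b) and (3) give

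$$\partial S\ge K+2|\lambda|-2J+(2m-2k)f.\tag{10}$$

*Condition (iii).* We impose it only on $Y=T\cap(-R,m]$. Given (i), it involves only bonds inside $T$. For $x\in Y$, let $E$ be the event that no earlier site of $Y$ is isolated. Let $E'\subset E$ be the event that this remains true without the bonds at $x$. Then $P(x\text{ isolated},E)=q^{d_x}P(E')$.

On $E\setminus E'$, the only whole bond of some earlier site $y$ is $xy$. The other earlier sites then have whole bonds avoiding $y$; call this last event $E_y$. It is independent of the bonds at $y$, and $P(E)\ge(1-q^{d_y})P(E_y)$. Since $q^{d_y}\le w_y/\theta\le1/2$,

$$P(x\text{ isolated}\mid E)\ge q^{d_x}\Big(1-\sum_{y\in Y,\,y<x}\frac{pq^{d_y-1}}{1-q^{d_y}}\Big)\ge q^{d_x}-2\theta^{-2}w_x^2 .$$

By Lemma 1(c), $q^{d_x}\ge w_x-pw_x\#\{\text{holes}<x-R\}$. In the sum of the subtracted terms over $Y$, each far hole contributes at most 1. The other holes contribute at most $pJ$ in total. Furthermore, $pL\le1$ on $\mathcal G'$, so

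$$\sum_{x\in Y}w_x\ge q^{-c}L-t^2/p-f\ge L-t^2/p-2f,\qquad\sum_{x\in Y}w_x^2\le\theta^{-2}U .$$

The conditional probability of (iii) is thus at most

$$q^{-J}\exp\{-L+2\theta^{-4}U+t^2/p+3f\}.\tag{11}$$

*Summation.* The wall $S$ is determined by $\lambda$ and its far defects. By (9)–(11), each far defect carries a factor of at most $2e^4t^2\theta^{-20}$. Summing over all subsets of the at most $4R$ possible positions gives a factor $e^{O(\Delta)}$.

For $x\le m'$ put $g_x=w_x-2\theta^{-4}w_x^2\in[0,w_x]$, and let $G=\sum_{x\in S_\lambda,\,x\le m'}g_x$. The Cauchy–Schwarz inequality gives

$$P(A)\le q^Kt^2+q^KZe^{O(\Delta)}\big\langle e^{-2G}\big\rangle^{1/2}\big\langle\mathbf 1_{\mathcal G'}q^{-6J}\big\rangle^{1/2}.\tag{12}$$

By Lemma 3(b), the sites $x>m'$ contribute at most $q^{R+m'}/p=O(\Delta)$ to $\langle L\rangle$. Lemma 3 then gives

$$\langle e^{-2G}\rangle\le\exp\{-2\langle G\rangle+2\langle U\rangle\}\le\exp\{-2\psi^2t+O(\Delta)\}.$$

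For the second average, let $\chi_z$ be the indicator of a defect at $z$. Let $x$ range over $[1,m']$ and $y$ over $(-m',0]$. Since $q^{-6n}\le1+6p\theta^{-12}n$ for $n\le2k$,

$$\mathbf 1_{\mathcal G'}q^{-6J}\le\prod_y\Big(1+6p\theta^{-12}\chi_y\sum_{x>y+R}\chi_x\Big).$$

This polynomial has nonnegative coefficients. By Lemma 3(b), its mean does not decrease if the indicators are replaced by independent ones with means $q^{2a-1}$. Average first over the holes, using $p\sum_{y<x-R}q^{1-2y}\le w_x^2$. The result is at most $\exp(6\theta^{-12}\sum_x\chi_xw_x^2)$. As $6\theta^{-12}w_x^2\le6\theta^2\le1$, averaging over the particles gives at most

$$\exp\Big(12\theta^{-12}\sum_{x=1}^{m'}q^{2x-1}w_x^2\Big)=e^{O(\Delta)}.$$

Now (2), (8) and (12) give $\kappa\le\kappa_*e^{O(\Delta)}$. Together with (1), this proves the upper bounds in (4).

**Step 3. Fixed radius.** Here $q\to0$, and constants may depend on $R$. Define $D_n$ as in Step 1, but with $\mathcal G=\{S_\lambda:|\lambda|<R\}$. Inequality (5) remains valid.

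Put $M=(K+2R+4)R$. Let $B_n$ be the event that at least $K+2R$ bonds inside $[n-M,n+M]$ are blocked, so $P(B_n)=O(q^{K+2R})$. Redefine $A_n$ as the union of $B_n$ and the following event: for some $S\in\mathcal G$, all bonds leaving $S+n$ are blocked, and no site of $S+n$ beyond $n-R$ is isolated. The last requirement is omitted when $n<R$.

Suppose that the chain does not percolate. Call a block of $R$ consecutive sites *full* if all its sites are connected to $(-\infty,0]$, and *empty* if none is. Take the first empty block and the last full block before it. To the set connected to $(-\infty,0]$, add all sites to the left of these two blocks, and remove all sites to their right. The resulting wall $\tilde S$ has charge in $[0,N]$, and all bonds leaving it are blocked.

Every block in the gap between the two chosen blocks contains a blocked bond. So some $B_n$ with $n\in[0,N]$ occurs if the gap has at least $(K+2R)R$ sites. By Lemma 1(a), the same is true if the gap is shorter and $I_R(\tilde S)\ge R$.

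In the remaining case, $\tilde S=S+n$ with $S\in\mathcal G$. If $n\ge R$, an isolated site of $\tilde S$ beyond $n-R$ must lie to the left of the full block. It supplies $2R$ further blocked bonds, so $B_n$ occurs. Thus some $A_n$ with $n\in[0,N]$ occurs in every case, and Lemma 4 gives $\kappa\le(1+O(q^K))P(A_R)$.

It remains to evaluate $P(D_0)$ and $P(A_R)$. Let $S=S_\lambda\in\mathcal G$, and let $X\subset S$ be finite. The probability that all bonds leaving $S$ and all bonds leaving $X$ are blocked is

$$q^{(\partial S+\partial(S\setminus X)+\partial X)/2}.\tag{13}$$

If $|X|\ge2$, the two leftmost sites of $X$ have at least $2R-1$ bonds leaving $X$ to the left. The same holds on the right, so (13) is at most $q^{K+2R-1}$. If $X=\{x\}$, Lemma 1 shows that (13) equals $q^{K+2|\lambda|}w_x+O(q^{K+2R})$.

Since $|\lambda|-x\ge0$, the terms with $|\lambda|\ge R$ or $x\le-R$ have degree at least $K+2R$. They form a convergent series by Lemma 3(a). By the Bonferroni inequalities, both $P(D_0)$ and $P(A_R)$ therefore equal

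$$\sum_\lambda q^{K+2|\lambda|}(1-L)+O(q^{K+2R-1})=\kappa_*\big(1+O(q^{2R-1})\big).$$

As $K\ge2R-1$, we obtain (4) with $\eta=O(q^{2R-1})$. Decreasing $t_0$ covers the finitely many radii $R<R_0$. ∎

We turn to the threshold of a finite chain. Let $\beta_N$ be the largest solution of $N\kappa_*=1$, and let $\eta_N$ be the value of $\eta$ at $\beta=\beta_N$.

**Theorem 2 (percolation threshold).** *Let $N\to\infty$ and $2\le R=R(N)=o(\ln N)$. Then $K(\beta_c-\beta_N)/(1+\eta_N)$ is bounded in probability. If $\limsup R\ln R/\ln N<4$, then for every real $s$*

$$P\big(K(\beta_c-\beta_N)\le s\big)\to\exp(-e^{-s}).\tag{14}$$

*For fixed $R$, the rms deviation of $p_c$ is asymptotic to $\big[\Gamma(1+2/K)-\Gamma(1+1/K)^2\big]^{1/2}N^{-1/K}$.*

*Proof.* Comparison with an integral gives $|d\ln Z/d\beta|\le\pi^2/(12\beta^2)$. Termwise use of $ne^{-\beta n}\le(2/\beta)e^{-\beta n/2}$ gives $|d\psi^2/d\beta|\le(2/\beta)(2+2\pi/\beta)$. Hence
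$$\frac{d\ln\kappa_*}{d\beta}=-K\Big(1+O\Big(\frac1{\beta R}\Big)\Big)\qquad(\beta R\ge1).$$
By (2), $\beta_N\ge(\ln N-1)/K$. Thus $\beta_NR\to\infty$ and $\eta_N=o(R)$.

Passing to subsequences, we may assume that $R$ is constant or tends to infinity. Take $\beta=\beta_N+s/K$ with $s=O(1+\eta_N)$. In the first case $\eta\to0$, and in the second $\eta/\eta_N\to1$. By (4),
$$\big|\ln(-\ln\Pi_N)+s\big|\le2\eta_N+o(1+|s|).$$
This proves the first statement, and it proves (14) whenever $\eta_N\to0$. If $R\to\infty$ and $R\ln R\le a\ln N$ with $a<4$, then $\eta_N\le R^{1-2(2-\delta)/a+o(1)}$. This tends to zero for small $\delta$.

For fixed $R$, (14) says that $N(1-p_c)^K$ tends in law to a standard exponential variable. By (4) and monotonicity in $q$, we have $\Pi_N\le\exp(-c_RNq^K)$ for all $q$ and all $N\ge4R$, with some $c_R>0$. All moments therefore converge. ∎

In [1] the threshold is recorded as a fraction of whole bonds. By the Dvoretzky–Kiefer–Wolfowitz inequality, this differs from $p_c$ by $O(N^{-1/2})$ in root mean square, which does not affect the last statement. The definition of $\nu$ used in [1] thus gives exactly $\nu=K$. For $R=2$ this is 3, compared with the estimate 3.28 reported there at $N=100$.

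Finally, we consider the free energy. Let $\mathcal C$ be the cluster of the origin.

**Theorem 3 (scaling).** *Let $R\ge2$ and $q$ vary in any manner such that $q^R\to0$. Then $|\mathcal C|/\xi$ converges in law to the density $se^{-s}$ on $(0,\infty)$. For every $y>0$,*

$$\xi\,\big[F(q,y/\xi)-F(q,0)\big]\to-\frac y{1+y}.\tag{15}$$

*Proof.* The argument for (8), with condition (i) alone, gives $\kappa\le3u$ for all $R$ and small $t$, where $u=16^Rq^K$.

Call $R$ consecutive sites a *junction* if they are connected by their own bonds. Every path from one side of a junction to the other meets it. A given block is a junction with probability at least $\prod_j(1-q^j)\ge\rho:=e^{-\pi^2/(6\beta)}$, because it suffices that each site after the first has a whole bond to an earlier one. As $Ru/\rho\to0$, we can choose $\ell$ with $\ell\rho/R\to\infty$ and $\ell u\to0$. An interval of length $\ell/2$ then contains a junction with probability tending to one, and $\kappa\ell\to0$.

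Join crossings of intervals of length $N$ through junctions in overlaps of length $\ell$. The Harris inequality gives $e^{-\kappa(N-\ell)}\ge(1-o(1))\Pi_N$. With (1), this shows that $\Pi_N\to e^{-s}$ whenever $\kappa N\to s>0$.

Call the origin *regular* if $\mathcal C$ extends beyond both $-\ell$ and $\ell$, and each of $[-\ell,-R)$ and $(R,\ell]$ contains a junction. Define regularity of other sites by translation. We claim that its probability tends to one.

By counting spanning trees, the cluster of the origin within $W$ has size $j\le R/2$ with probability at most $(4e\beta R\,t^{1/2})^j$. A subset of $W$ of size $j\in(R/2,2R]$ has $H\ge R^2/4$. Indeed, neither it nor its complement contains more bonds than an interval of the same size, so $H$ is smallest for the $j$ leftmost sites. These sizes therefore have total probability at most $16^Rt^{R/4}$. It follows that $|\mathcal C\cap W|>2R$ with probability tending to one.

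If such a cluster fails to extend beyond $\ell$ or beyond $-\ell$, some window $W+n$ with $|n|\le\ell+2R$ contains exactly $2R$ of its sites. By Lemma 2, this has probability $O(\ell u)\to0$, which proves the claim.

Let $x_+$ be the largest site connected to $(-\infty,0]$, and $x_-$ the smallest site connected to $[1-R,\infty)$. They depend on disjoint sets of bonds. Hence $\kappa x_+$ and $-\kappa x_-$ tend to independent standard exponential variables.

If the origin is regular, its junctions show that $x_\pm$ are the extreme sites of $\mathcal C$. Every regular site in $[x_-,x_+-\ell)$ then belongs to $\mathcal C$, through its own right junction. The expected proportion of irregular sites in any deterministic interval tends to zero. So $\kappa|\mathcal C|-\kappa(x_+-x_-)\to0$ in probability, which gives the stated limit law.

Since $F(q,h)=E\big[e^{-h|\mathcal C|}/|\mathcal C|\big]$, formula (15) follows by applying this law to the bounded continuous function $(e^{-ys}-1)/s$. ∎

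At fixed $R$, the field-dependent part of the free energy thus has the scaling form $q^K\Phi(h/q^K)$, with $\Phi(y)=-y/(1+y)$. Its exponent is $2-\alpha=K$, so $\alpha+\nu=2$. The contrary conclusion in [1] rests on power-law fits near the thresholds of finite chains. There the free energy is a polynomial in $p$, and such fits give only effective exponents.

## SUMMARY

1. The correlation length of the bond problem has been expressed through Euler's partition product and the theta series $\psi$, with an error bound uniform in the percolation radius. The same formula governs the percolation probability of a finite chain.

2. For every fixed radius, the formula gives $2R-1$ coefficients of the expansion of $\xi^{-1}$. The known exponent $\nu=R(R+1)/2$ corresponds to the first of them.

3. The percolation threshold has been located for all $R=o(\ln N)$. Its limit law has been found for $R\ln R\le a\ln N$ with any $a<4$.

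4. The scaling hypothesis holds as $q^R\to0$, with one scaling function for all radii. At fixed radius it gives $\alpha+\nu=2$, in place of the extrapolated value 4.8 in [1].

5. The constant $t_0$ has not been evaluated. The range $q^R>t_0$, where the mean number of whole bonds per site is below a fixed constant, is not covered.

## REFERENCES

1. M. A. Bureeva and V. N. Udodov, arXiv:1101.4449 (2011).
2. W. Klein, H. E. Stanley, S. Redner, and P. J. Reynolds, J. Phys. A **11**, L17 (1978).
3. Z. Q. Zhang and J. L. Shen, J. Phys. A **15**, L363 (1982); Z. Q. Zhang, F. C. Pu, and B. Z. Li, J. Phys. A **16**, L85 (1983).
4. L. S. Schulman, J. Phys. A **16**, L639 (1983).
5. P. S. Dey and D. Kim, arXiv:2607.28865 (2026).
6. M. Balázs and R. Bowen, Ann. Inst. H. Poincaré Probab. Statist. **54**, 514 (2018); J. Jay and B. Lees, arXiv:2401.16311 (2024).
7. B. Fristedt, Trans. Amer. Math. Soc. **337**, 703 (1993).
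8. S. Bloch and A. Okounkov, Adv. Math. **149**, 1 (2000).
9. T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
10. G. E. Andrews, *The Theory of Partitions*, Addison-Wesley (1976), Chapter 2.
11. K. Joag-Dev and F. Proschan, Ann. Statist. **11**, 286 (1983).
12. P. Erdős and L. Lovász, in *Infinite and Finite Sets*, North-Holland (1975), p. 609.
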